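\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cT}{{\cal T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Esix}{\mathrm{E}_{6(6)}}
\newcommand{\TCSO}{\mathrm{TCSO}(5,0,1;1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{40pt}
{\Large\textbf{Supersymmetric AdS vacua of five-dimensional\\[6pt]
maximal trombone supergravity}}

\vspace{25pt}
Claude. Autonomous unpublished manuscript
\vspace{60pt}

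\textbf{Abstract}
\end{center}
\begin{quote}
The supersymmetric anti-de Sitter vacua of five-dimensional maximal supergravity are classified for all gaugings that involve the trombone scaling symmetry. No assumption is made on the gauge group, on the residual symmetry or on the existence of a higher-dimensional origin. Exactly one such theory is shown to have supersymmetric anti-de Sitter vacua, namely, the $\TCSO$ gauging associated with wrapped M5-branes. Up to duality, these vacua make up a two-parameter family, which is given in closed form together with its gravitino masses. The previously known vacua, related to the solutions of Maldacena--N\'u\~nez and Bah--Beem--Bobev--Wecht, are singled out as the curve on which those masses are real. Supersymmetry is $\cN=4$ at one point and $\cN=2$ everywhere else.
\end{quote}
\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

The field equations of ungauged $D=5$ $\cN=8$ supergravity are invariant under $\RR^+\times\Esix$, where the first factor is the scaling, or trombone, symmetry. The gaugings of subgroups of $\Esix$ were described in \cite{dWST}. Those that also involve $\RR^+$ have no Lagrangian. Their algebraic structure was determined in \cite{LS1}, and Varela \cite{Varela} has since given their field equations, supersymmetry variations and mass matrices.

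Much of the interest in these trombone gaugings comes from their anti-de Sitter (AdS) vacua. The gaugings contained in $\RR^+\times\mathrm{SL}(2,\RR)\times\mathrm{SL}(6,\RR)$ were shown in \cite{Varela} to form a family, TCSO$(p,q,r;\rho)$. One member, $\TCSO$, had first been obtained from $D=11$ in \cite{BKV1}. Working in a six-scalar subsector of this theory, \cite{Varela} found a curve of supersymmetric AdS vacua. These uplift \cite{BKV2} to the hyperbolic wrapped M5-brane solutions of Bah, Beem, Bobev and Wecht (BBBW) \cite{BBBW}, which include the $\cN=2$ (MN1) and $\cN=4$ (MN2) solutions of Maldacena and N\'u\~nez \cite{MN}. The maximal truncation has given access to universal sectors of their Kaluza-Klein spectra \cite{BKV1,BKV2,BKV3}. It is therefore natural to ask which other supersymmetric AdS vacua exist, whether elsewhere on the 42-dimensional scalar manifold of $\TCSO$, in the other TCSO theories, or in trombone gaugings outside that family. The existing vacuum scans \cite{KMR,BFGP,DIP} deal only with Lagrangian gaugings.

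This paper answers that question for an arbitrary embedding tensor with trombone component $\vartheta_M\neq0$. Counting vacua up to constant $\RR^+\times\Esix$ transformations, I will prove the following.
\begin{enumerate}
\item[(i)] The only trombone gauging with a supersymmetric AdS vacuum is $\TCSO$.
\item[(ii)] Its supersymmetric AdS vacua are in one-to-one correspondence with the pairs
\begin{equation}\label{eq:Moduli}
0\le r<\tfrac{1}{\sqrt3}\;,\qquad w\in\RR\;,\qquad \textrm{with }\ (0,w)\sim(0,-w)\;.
\end{equation}
They are given explicitly in (\ref{eq:Sol1}), (\ref{eq:Sol2}).
\item[(iii)] The vacuum $(r,w)=(\frac13,0)$ has $\cN=4$ and all the others have $\cN=2$. In particular, no trombone gauging has an $\cN=6$ or $\cN=8$ AdS vacuum.
\item[(iv)] The gravitino masses, (\ref{eq:Masses}), are all real if and only if $w=0$. This is the curve of \cite{Varela}.
\end{enumerate}
As far as I know, the vacua with $w\neq0$ have not appeared before.

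The proof builds on two known tools. The first is to hold the scalars at the origin and solve for the embedding tensor \cite{DGR,DI}, as done in \cite{GST} to classify the $\cN>2$ AdS vacua of Lagrangian $D=4$ maximal supergravity. The second is the rewriting of the Killing spinor equations in terms of a generalised Reeb vector and a triplet of moment maps \cite{CS,AW,APW}. Section \ref{sec:General} reviews these tools and shows that the trombone gaugings fall into two classes, both covariant under SO$(5,5)$. Section \ref{sec:Class} solves the supersymmetry conditions and the quadratic constraints in each class. The gauging is identified and the gravitino spectrum computed in section \ref{sec:Vacua}. Conventions are collected in appendix \ref{app:Conv}, and a degenerate assignment of R-charges is excluded in appendix \ref{app:r1}.

\section{General trombone gaugings and supersymmetry}\label{sec:General}

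The algebraic conditions for a supersymmetric AdS vacuum are stated in section \ref{sec:Susy}. The possible forms of an embedding tensor with $\vartheta_M\neq0$ are then determined in section \ref{sec:Two}.

\subsection{Embedding tensor and supersymmetry conditions}\label{sec:Susy}

A vacuum has a maximally symmetric metric, constant scalars and no other fields. An $\Esix$ transformation takes the scalars to the origin of $\Esix/\mathrm{USp}(8)$. A vacuum is thus specified by its embedding tensor, up to $\RR^+\times\mathrm{USp}(8)$.

Let $V$ be the 27-dimensional space of gauge parameters. At the origin, this is the space of traceless Hermitian $4\times4$ quaternionic matrices, with metric and cubic invariant
\begin{equation}
\langle v,v'\rangle=\tfrac18\re\tr(vv')\;,\qquad C(v)=\tfrac1{24}\re\tr v^3\;.
\end{equation}
The group USp$(8)$ acts by conjugation, and its $\bm8$ is $\HH^4$. I will write the embedding tensor $X_{MN}{}^P$ of \cite{Varela} as $(X_vv')^P=-v^Mv'^NX_{MN}{}^P$. Then $X_v$ is an element of $\mathfrak e_{6(6)}$ plus $\vartheta(v)=v^M\vartheta_M$ times the identity. The linear constraint restricts $X$ to the $\overline{\bm{351}}+\bm{27}$. Equivalently, $X_vv$ is a linear function of the gradient $\partial C(v)$. The quadratic constraint,
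\begin{equation}\label{eq:QC}
[X_v,X_{v'}]=X_{X_vv'}\;,
\end{equation}
says that $X$ is invariant under every $X_v$. It implies that $\vartheta(X_vv')=0$, and that $X$ vanishes on all vectors of the form $X_vv'+X_{v'}v$.

The fermion shifts are most easily written in the language of generalised geometry \cite{CSW,MS}. Every $X$ in the $\overline{\bm{351}}+\bm{27}$ is the torsion of some constant connection $\Omega:V\to\mathfrak{usp}(8)$,
\begin{equation}\label{eq:Torsion}
X_v=\cT(\Omega)_v\equiv\Omega_v-6\,\mathbb P(A_v)+\tfrac13\tr A_v\;,\qquad A_vv'\equiv\Omega_{v'}v\;,
\end{equation}
where $\mathbb P$ projects onto $\mathfrak e_{6(6)}$. If $E_M$ is an orthonormal basis of $V$, the gravitino and spin-$\frac12$ shifts are
\begin{equation}\label{eq:Shifts}
\cA\,\epsilon=\tfrac12\sum_ME_M\,\Omega_{E_M}\epsilon\;,\qquad
(\cB\epsilon)^{ijk}=\sum_ME_M^{[[ij}\,(\Omega_{E_M}\epsilon)^{k]]}\;,
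\end{equation}
with double brackets denoting the projection to the $\bm{48}$. They depend on $\Omega$ only through $X$. Up to normalisation, these are the combinations $A_1+2B$ and $A_2+\frac98B$ of \cite{Varela}. Indeed, both pairs reduce to the shifts of \cite{dWST} when $\vartheta=0$, and closure of the supersymmetry algebra fixes the trombone terms uniquely, see appendix B of \cite{Varela}.

The Killing spinors of an AdS vacuum take values in an $\cA$-invariant subspace of $\HH^4$ on which $\cB=0$ and $\cA^2$ is a negative constant. I will use $\RR^+$ to set this constant to $-1$. The vacuum is then supersymmetric if and only if there is a unit vector $\epsilon\in\HH^4$ such that
\begin{equation}\label{eq:KSE}
\cA\,\epsilon=J_3\,\epsilon\;,\qquad\cB\,\epsilon=0\;.
\end{equation}
Here $J_\alpha=\epsilon\,\mathsf q_\alpha\epsilon^\dagger$, $\alpha=1,2,3$, with $\mathsf q_\alpha$ the imaginary quaternion units. Each independent solution contributes two to $\cN$. The field equations need not be imposed separately. The supersymmetry variation of the fermionic equations gives the bosonic ones contracted with $\epsilon$. The Einstein equation is pure trace, and the scalar equation lies in the $\bm{42}$, no non-zero element of which is annihilated by contraction with the quaternionic line of $\epsilon$.

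This line is stabilised by $\mathrm{SU}(2)\times\mathrm{USp}(6)$, with SU$(2)$ generated by $J_\alpha$, and defines the vector
\begin{equation}
K=4\,\epsilon\epsilon^\dagger-1\in V\;,\qquad\langle K,K\rangle=\tfrac32\;.
\end{equation}
The result I will need from \cite{CS,AW,APW} is a statement of linear algebra. The quotient of the $\overline{\bm{351}}+\bm{27}$ by the torsions of $\mathfrak{usp}(6)$-valued connections is parametrised faithfully by $(\cA\epsilon,\cB\epsilon)$. It is also parametrised faithfully by $X_K$ modulo $\mathfrak{usp}(6)$ together with three moment maps $\mu_\alpha$. As a consequence (see section 2.3 of \cite{APW}), (\ref{eq:KSE}) is equivalent to
\begin{align}
&R\equiv X_K\in J_3+\mathfrak{usp}(6)\;,\label{eq:ESE1}\\
&\mu_\alpha(v)\equiv\tr_V(J_\alpha X_v)+18\,\vartheta(J_\alpha v)=-8\,\delta_{\alpha3}\,\langle K,v\rangle\qquad\textrm{for all }v\in V\;.\label{eq:ESE2}
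\end{align}
The element $R$ generates the R-symmetry. The coefficients in the present conventions follow from (\ref{eq:Torsion}). If $\Omega$ is $\mathfrak{usp}(6)$-valued, then $\tr(J_\alpha X_v)=-6\tr A_{J_\alpha v}=-18\,\vartheta(J_\alpha v)$, so that $\mu_\alpha=0$ as required. The connection $\Omega_v=\frac23\langle K,v\rangle J_3$ solves (\ref{eq:KSE}) and has $X_K=J_3$. It yields the right-hand side of (\ref{eq:ESE2}) because $\tr_VJ_3^2=-12$.

\subsection{The two classes of trombone gaugings}\label{sec:Two}

Define $\vartheta^{\#M}=d^{MNP}\vartheta_N\vartheta_P$. One of the quadratic constraints reads $Z^{MN}\vartheta_N+\frac{15}2\vartheta^{\#M}=0$, with $Z^{MN}$ antisymmetric \cite{LS1,Varela}. Thus the cubic invariant of $\vartheta$ vanishes. Either $\vartheta^\#=0$ and $\vartheta$ has rank one, or $\vartheta$ has rank two and $\vartheta^\#$ has rank one. A rank-one matrix squares to a multiple of the identity, so USp$(8)$ takes it to a positive multiple of $t=\mathrm{diag}(1,1,-1,-1)$. I will do this with $\vartheta$ in the first case and with $\vartheta^\#$ in the second. Bases adapted to $\vartheta$ have been used before to solve trombone constraints in \cite{LS1,LS2}.

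The element $t$ selects an SO$(5,5)$ subgroup, under which
\begin{equation}\label{eq:Split}
V=\RR\,t\oplus S\oplus U\ni v=(v_0,s,u)\;,\qquad
\mathfrak e_{6(6)}=\mathfrak{so}(5,5)\oplus\RR\oplus G(S)\oplus\bar G(S^*)\;.
\end{equation}
Here $U=\RR^{5,5}$ has metric $\eta$, and $S$, $S^*$ are the half-spinor modules, with pairing $(\cdot,\cdot)$ and Clifford multiplication $\gamma$. The product $s\cdot s'\in U$ is defined by $\eta(s\cdot s',u)=(\gamma(u)s,s')$, and
\begin{equation}\label{eq:G}
G(s')\,v=(0,\,v_0s',\,s\cdot s')\;,\qquad\bar G(\lambda)\,v=\big(2(\lambda,s),\,\gamma(u)\lambda,\,0\big)\;.
\end{equation}
See appendix \ref{app:Conv} for further details. The gauge algebra annihilates $\vartheta$. In rank one it therefore has no components along $\bar G$. In rank two it preserves the line of $t$ and has no components along $G$.

Two families of tensors have these properties. The first is
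\begin{equation}\label{eq:Rank1}
X_v=v_0\,(N+hD)+\Theta_s-G\big((N+h)s+\theta(u)\big)\;,\qquad\vartheta(v)=\tfrac43\,h\,v_0\;.
\end{equation}
In this expression, $N\in\mathfrak{so}(5,5)$, $h\in\RR$, $D=\mathrm{diag}(0,1,2)$ on the three summands of $V$, and
\begin{equation}\label{eq:theta}
\theta(u)=\sum_A\eta(n_A,u)\,s^A\;,\qquad\sum_A\gamma(n_A)s^A=0\;,\qquad\Theta_s=\sum_A(s\cdot s^A)\wedge n_A\;,
\end{equation}
for some $n_A\in U$, $s^A\in S$. The map $\theta$ lies in the $\bm{144}$. It is the embedding tensor of a six-dimensional maximal supergravity \cite{BSS}, and $(N,h)$ is a Scherk--Schwarz twist. The second family is
\begin{align}\label{eq:Rank2}
X_v={}&f_u+\zeta\wedge u+\mathrm{diag}\big(3\vartheta-2\zeta,\ \tfrac12(3\vartheta-\zeta),\ \zeta\big)(u)\nonumber\\
&+\bar G\big(\gamma(u)F-d\,s+\tfrac12\gamma(\zeta)s\big)\;,\qquad\qquad d\equiv\hat f+\tfrac34\gamma(\vartheta)\;.
\end{align}
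Now $\vartheta,\zeta\in U\cong U^*$, $F\in S$, and $f$ is a three-form on $U$ with contractions $f_u\in\mathfrak{so}(5,5)$. Its image $\hat f$ in the Clifford algebra is normalised by $\{\hat f,\gamma(u)\}=f_u$. Both families obey the linear constraint, see (\ref{eq:Lin1}), (\ref{eq:Lin2}).

These families are exhaustive. The $\overline{\bm{351}}$ branches into the inequivalent representations $\bm{45}+\bm{144}+\bm{16}'+\bm{120}+\bm{10}+\bm{16}$, so the absence of $G$ or $\bar G$ can be imposed on each separately. The first two are $N$ and $\theta$, which involve $G$ but not $\bar G$. The last three are $f$, $\zeta$ and $F$, which involve $\bar G$ but not $G$. To examine the $\bm{16}'$, vary the $N$ term of (\ref{eq:Rank1}) under $\bar G(\lambda)$. The result lies in the $\bm{144}+\bm{16}'$ and has $X_t=-\bar G(N\lambda)$ and $X_u=G(N\gamma(u)\lambda)$. The latter has gamma trace $6N\lambda$. The $\bm{144}$ contributes neither to $X_t$ nor to this trace, so the $\bm{16}'$ involves both $G$ and $\bar G$.

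To summarise, every rank-one gauging has the form (\ref{eq:Rank1}) with $h>0$, and every rank-two gauging has the form (\ref{eq:Rank2}) with $\eta(\vartheta,\vartheta)\neq0$.

\section{Classification of the supersymmetric AdS vacua}\label{sec:Class}

I will now impose (\ref{eq:ESE1}), (\ref{eq:ESE2}) on each class. In both cases $\langle K,t\rangle=0$. In rank one, this is because $X_K$ is compact, so that $\vartheta(K)=0$. In rank two, it follows from (\ref{eq:ESE2}) at $v=t$, since $X_t=0$ and $J_3t\in S$.

It is convenient to use a null basis $e_m$, $e^m$, $m=1,\ldots,5$, of $U$, and to represent $S$ and $S^*$ by the odd and even forms in the $e_m$. Wedge products of forms are left implicit, and $e_{12}=e_1e_2$, etc. Let $U_1$ be spanned by the basis vectors with indices $1,2$, let $U_2$ be spanned by those with indices $3,4$, and set $W=U_1\oplus U_2$. Let $T_1$, $T_2$ be the rotations of the two pairs of indices. Appendix \ref{app:Spinor} shows that, when $\langle K,t\rangle=0$, the stabiliser $\mathrm{USp}(4)\times\mathrm{USp}(4)$ of $t$ can be used to set
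\begin{equation}\label{eq:KJ}
K=k-e^5\;,\qquad J_\alpha=\tfrac12\big(j_\alpha-G(k_\alpha)+\bar G(\varphi_\alpha)\big)\;,\qquad k=e_5\varphi\;,\quad k_\alpha=e_5\varphi_\alpha\;.
\end{equation}
Here $j_\alpha\in\mathfrak{so}(W)$ with $j_3=T_1+T_2$ and, in terms of an angle $\psi$ with $c=\cos\psi$, $\sigma=\sin\psi$,
\begin{align}\label{eq:phis}
\varphi&=c\,(1-e_{1234})+\sigma\,(e_{12}+e_{34})\;,&\varphi_1&=e_{14}+e_{23}\;,\nonumber\\
\varphi_3&=c\,(e_{12}+e_{34})-\sigma\,(1-e_{1234})\;,&\varphi_2&=e_{13}-e_{24}\;.
\end{align}
The generator $R$ is compact and preserves the line of $t$, so it fixes $t$. It can then be taken as
\begin{equation}\label{eq:Rpm}
R=j_3+r_+(T_1-T_2)^++r_-(T_1-T_2)^-\;,\qquad r_\pm\ge0\;.
\end{equation}
The superscripts denote the parts that act on the positive and negative subspaces $U_\pm$ of $U$. Independent rotations $T_1^\pm$, $T_2^\pm$ are still available. They shift $\psi$, and they rotate the pair $\alpha=1,2$, which does not affect (\ref{eq:ESE2}).

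\subsection{Gaugings of rank two}\label{sec:R2}

Consider first the constraint $\vartheta(X_uu')=0$ for (\ref{eq:Rank2}). At $u'=u$ it gives $\eta(\zeta,\vartheta)=0$. At $u'=\vartheta$ it then gives $\zeta=0$, and what remains is $f_\vartheta=0$. Moreover, $X_uu=\eta(u,u)F$, so $X_F=0$, that is, $dF=0$.

Using (\ref{eq:Traces}) and $(ds,s')+(ds',s)=\frac32\eta(\vartheta,s\cdot s')$, the supersymmetry conditions become
\begin{align}
&f_{e^5}=-R\;,\qquad\eta(\vartheta,e^5)=0\;,\qquad dk=-\iota_5F\;,\qquad dk_\alpha=\tfrac43\,\delta_{\alpha3}\,\varphi\;,\label{eq:R2a}\\
&\tfrac32\tr_U(j_\alpha f_u)+9\,\eta(\vartheta,j_\alpha u)=6\,(\gamma(u)F,k_\alpha)\qquad\textrm{for }u\in W\;,\label{eq:R2b}
\end{align}
together with conditions for $u=e_5,e^5$ that will not be needed. Since $(dk_1,k_1)=0$ and $k_1\cdot k_1=2e_5$, one has $\vartheta\in W$. Therefore $d=d_W-e_5R+\iota_5P$, where $d_W$ is in the Clifford algebra of $W$ and $P=f_{e_5}\in\mathfrak{so}(W)$. The last two equations in (\ref{eq:R2a}) read
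\begin{equation}\label{eq:R2c}
d_W\varphi=d_W\varphi_\alpha=0\;,\qquad P\varphi_\alpha=\tfrac43\,\delta_{\alpha3}\,\varphi\;,\qquad\iota_5F=-P\varphi\;.
\end{equation}

Now take matrix elements of $\{d_W,\gamma(u)\}=f_u+\frac32\eta(\vartheta,u)$ between the four forms (\ref{eq:phis}), with $u\in W$ and $f_u$ restricted to $W$. The transpose of $d_W$ is $-d_W+\frac32\gamma(\vartheta)$. By (\ref{eq:R2c}), these matrix elements are thus those of $\frac32\gamma(\vartheta)\gamma(u)$. It follows that $f_u-3\,\vartheta\wedge u$ is orthogonal to $j_\alpha$, which makes the left-hand side of (\ref{eq:R2b}) vanish. Hence $F=-e_5P\varphi$, and $dF=0$ implies $P^2\varphi=0$.

The form $P\varphi$ is therefore null and orthogonal to $\varphi$, $\varphi_1$, $\varphi_2$, while $(P\varphi,\varphi_3)=-\frac43$. These five forms span a $P$-invariant subspace of signature $(4,1)$. On its complement, which is definite, $P$ is semisimple. The nilpotent part $P_n$ of $P$ is then a non-zero multiple of the null rotation in the plane of $\varphi$ and $P\varphi$. On $W$, it acts through
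\begin{equation}
\eta(u',P_nu)\propto\big(\varphi,\gamma(u')\gamma(u)P\varphi\big)\;.
\end{equation}
But $f_\vartheta=0$ gives $P\vartheta=0$, and so $P_n\vartheta=0$. This requires $\gamma(\vartheta)P\varphi=0$, which is impossible because $\vartheta$ is not null. Thus, no rank-two gauging has a supersymmetric AdS vacuum.

\subsection{Gaugings of rank one}\label{sec:R1}

Let us start with the quadratic constraints. By polarising $\Theta_ss=\frac12\theta(s\cdot s)$, one finds that the duality transformation $e^{G(s)}$ acts on (\ref{eq:Rank1}) as
\begin{equation}\label{eq:Shift}
N\to N-\Theta_s\;,\qquad\theta\to\theta\;,\qquad h\to h\;.
\end{equation}
Invariance under $X_u$ thus requires $\Theta_{\theta(u)}=0$. Since
\begin{equation}\label{eq:ThetaComp}
\eta(u',\Theta_su)=\big(\gamma(u')\theta(u)-\gamma(u)\theta(u'),\,s\big)\;,
\end{equation}
this says that
\begin{equation}\label{eq:Y}
Y(u_1,u_2,u_3)\equiv\big(\gamma(u_1)\theta(u_2),\theta(u_3)\big)\quad\textrm{is totally symmetric.}
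\end{equation}
The vectors $X_su+X_us$ span the subspace $\cI=(\ker\theta)^\perp\subset U$. Hence $\theta(\cI)=0$ and $\cI$ is isotropic. These two conditions are the six-dimensional constraints of \cite{BSS}. Finally, invariance under $X_t$ gives
\begin{equation}\label{eq:Ntheta}
N\,\theta(u)-\theta(Nu)=h\,\theta(u)\;.
\end{equation}

Next, bring (\ref{eq:Rank1}), (\ref{eq:KJ}) and (\ref{eq:Traces}) to the supersymmetry conditions. The two components of (\ref{eq:ESE1}), and (\ref{eq:ESE2}) for $v=u$, $s$ and $t$, read
\begin{subequations}\label{eq:S}
\begin{align}
&\Theta_k=R\;,\label{eq:Sa}\\
&(N+h)\,k=\theta(e^5)\;,\label{eq:Sb}\\
&(\varphi_\alpha,\theta(u))=-\tfrac43\,\delta_{\alpha3}\,\eta(e_5,u)\;,\label{eq:Sc}\\
&\tfrac14\tr_U(j_\alpha\Theta_s)=\big(\varphi_\alpha,(N-3h)s\big)-\tfrac43\,\delta_{\alpha3}\,(\varphi,s)\;,\label{eq:Sd}\\
&\tr_U(j_\alpha N)=0\;.\label{eq:Se}
\end{align}
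\end{subequations}
An equivalent form of (\ref{eq:Sd}) is
\begin{equation}\label{eq:Sd2}
(N+3h)\varphi_\alpha+\tfrac43\,\delta_{\alpha3}\,\varphi=\sum_{i=1}^4\big[\gamma(j_\alpha e_i)\theta(e^i)+\gamma(j_\alpha e^i)\theta(e_i)\big]\;.
\end{equation}

The R-symmetry is gauged, so $\theta$, $N$ and $\cI$ are $R$-invariant. By (\ref{eq:theta}) and (\ref{eq:Sa}), $R$ also maps $\cI^\perp$ into $\cI$. It follows that $\cI$ meets each eigenspace of $R^2$ with non-zero eigenvalue in an isotropic subspace of half the dimension. Such a subspace is the graph of an $R$-equivariant isometry between the positive and negative parts. This forces $r_+=r_-\equiv r$, and so
\begin{equation}\label{eq:R}
R=\Delta_1T_1+\Delta_2T_2\;,\qquad\Delta_1=1+r\;,\quad\Delta_2=1-r\;.
\end{equation}
The rotations of $W\cap U_+$ that commute with $R$ and $j_3$ can be used to make that isometry the identity. In addition, $e_5\in\cI$ by (\ref{eq:Sc}).

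Suppose that $r\neq1$. Then $\cI=\spn(e_1,\ldots,e_5)$. The R-charges on $W$ and on the odd forms in $e_1,\ldots,e_4$ are $\pm\Delta_1$, $\pm\Delta_2$. Those on the even forms are $0$, $\pm2$, $\pm2r$. Invariance under $R$ leaves
\begin{align}\label{eq:Even}
&\theta(e_m)=0\;,\qquad\theta(e^i)=p(e^i)+e_5\,q^i\;,\qquad\theta(e^5)=e_5\,Q\;,\nonumber\\
&N=M+(\kappa-h)(2e_5\iota_5-1)\;,\qquad M\in\mathfrak{so}(W)\;,\quad\kappa\in\RR\;,
\end{align}
where $i=1,\ldots,4$ and the forms $p(e^i)$, $q^i$, $Q$ do not contain $e_5$. By (\ref{eq:Sc}), $q^i$ has no components along $\varphi_{1,2}$, the forms of charge $\pm2$. Therefore $q^i=0$ unless $|\Delta_2|=2r$, namely, $r=\frac13$. In that case $q^1=q^2=0$ still, while $q^3$, $q^4$ lie in the span of $e_{13}+e_{24}$ and $e_{14}-e_{23}$.

For $r=1$, more components are $R$-invariant. Appendix \ref{app:r1} shows that they can be removed, so that (\ref{eq:Even}) holds in this case as well, with $q^i=0$.

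\subsection{Solution of the constraints}\label{sec:Solve}

Every odd form in $e_1,\ldots,e_4$ is uniquely $\gamma(u)\varphi$ with $u\in W$, and $(\varphi,\gamma(u')\gamma(u)\varphi)=\eta(u',u)$. On $W$, equation (\ref{eq:Sa}) is therefore solved by
\begin{equation}\label{eq:p}
p(e^i)=\gamma\big(Re^i+H_{ij}e_j\big)\varphi\;,
\end{equation}
with $H$ a symmetric matrix that commutes with $R$. For $r\neq0,1$, this means $H=\mathrm{diag}(x_1,x_1,x_2,x_2)$. For $r=0$, the same form is reached using the group $\mathrm{SU}(2)_F$ of anti-self-dual rotations of the indices $i$. For $r=1$, the lower block is $H_2=x_2+H'$, with $H'$ symmetric and traceless. I will set $H'=0$ if $r\neq1$.

Identify each of $\Lambda_{12}=\spn(1,e_{12})$ and $\Lambda_{34}=\spn(1,e_{34})$ with $\CC$, the two-form being $i$. For $a\in\Lambda_{12}$ and $b\in\Lambda_{34}$,
\begin{equation}\label{eq:Phi}
(\varphi,ab)+i(\varphi_3,ab)=\tfrac12\,e^{-i\psi}\,a\,b\;,
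\end{equation}
with the complex product on the right. Define $\chi_1\in\Lambda_{34}$, $\chi_2\in\Lambda_{12}$ and
\begin{equation}\label{eq:chi}
\chi_a=e^{i\psi}(x_a-i\Delta_a)\;,\qquad y_a=\re\chi_a\;,\qquad\Pi_1=e_{12}\chi_1\;,\qquad\Pi_2=e_{34}\chi_2\;.
\end{equation}
Then $p(e^i)=e_i\chi_1$ for $i=1,2$ and, if $H'=0$, $p(e^i)=e_i\chi_2$ for $i=3,4$. The forms $\Pi_a$ are null, and
\begin{equation}\label{eq:Pis}
(\varphi,\Pi_a)=\tfrac12\Delta_a\;,\qquad(\varphi_3,\Pi_a)=\tfrac12x_a\;,\qquad(\Pi_1,\Pi_2)=\tfrac12y_1y_2\;.
\end{equation}

For $i=1,2$ and $u\in W$, (\ref{eq:Y}) gives $Y(u,e^5,e^i)=Y(e^5,u,e^i)=0$. Thus $Q$ is orthogonal to all the forms $\gamma(u)e_i\chi_1$. These span $\Lambda_{12}\chi_1$ together with $e_{13},e_{14},e_{23},e_{24}$, and so
\begin{equation}\label{eq:Qnull}
Q\in\Lambda_{12}\,\chi_1\;,\qquad(Q,Q)=0\;.
\end{equation}
Also, $Q\neq0$, since $(\varphi_3,Q)=-\frac23$ by (\ref{eq:Sc}).

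Using $\sum_ie_i\,p(e^i)=0$ and (\ref{eq:jId}), the contribution of $p$ to the right-hand side of (\ref{eq:Sd2}) is $(H_{ij}e_i\iota_j-2\Delta_1e_{12}-2\Delta_2e_{34})\varphi_\alpha$. With $x\equiv4h-\kappa$, equations (\ref{eq:Sb}), (\ref{eq:Sd2}) and (\ref{eq:Ntheta}) then imply
\begin{align}
&M\varphi=Q-\kappa\varphi\;,\qquad M\varphi_3=2\Pi_1+2\Pi_2-x\varphi_3-\tfrac43\varphi\;,\label{eq:M1}\\
&(M+x-H_{ij}e_i\iota_j)\,\varphi_{1,2}=0\;,\label{eq:M2}\\
&Mp(u)-p(Mu)=\kappa\,p(u)\;,\qquad MQ=(x-2\kappa)\,Q\;.\label{eq:M3}
\end{align}
For $r\neq0$, $M$ commutes with $T_1$ because it commutes with $R$. For $r=0$, everything else in (\ref{eq:M1})--(\ref{eq:M3}) is invariant under $T_1-T_2$, so I will provisionally replace $M$ by its average under that rotation. In either case,
\begin{equation}
M=M_{12}+M_{34}+w\,T_1+M'\;,
\end{equation}
where $M_{12}\in\mathfrak{sl}(\Lambda_{12})$, $M_{34}\in\mathfrak{sl}(\Lambda_{34})$, and $M'\in\mathfrak{sl}(2,\RR)$ acts on the indices $3,4$. As $\varphi_2+i\varphi_1=(e_1+ie_2)(e_3+ie_4)$, equation (\ref{eq:M2}) amounts to
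\begin{equation}\label{eq:xM}
x=x_1+x_2\;,\qquad M'=H'-w\,T_2\;.
\end{equation}

Under $\mathfrak{so}(2,2)=\mathfrak{sl}(2,\RR)\oplus\mathfrak{sl}(2,\RR)$, one has $U_1=\Lambda_{12}\otimes\RR^2$, with the vectors $e_i$ given by $e_{12}\otimes e_i$, and similarly for $U_2$. The restriction of $p$ to $U_1$ is thus the tensor product of $\Pi_1$ and the unit $2\times2$ matrix. Its restriction to $U_2$ is the product of $\Pi_2$ and the unit matrix if $r\neq1$, and of $(c+\sigma e_{12})e_{34}$ and $H_2$ if $r=1$. By (\ref{eq:M3}), both factors of a non-zero product are eigenvectors of $M$. Hence
\begin{equation}\label{eq:MPi}
M\Pi_1=\kappa\,\Pi_1\;,\qquad M\Pi_2=(\kappa-\delta)\,\Pi_2\;.
\end{equation}
Here $\delta=0$, unless $r=1$ and $H_2\neq0$, in which case $M'H_2+H_2M'^{\rm T}=\delta H_2$. If $\delta\neq0$, this equation requires $\det H_2=0$, so that $\tr H'^2=2x_2^2\neq0$. Its trace, with (\ref{eq:xM}), then gives $\delta=2x_2$. In all cases, $\delta\,x_2\ge0$.

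Since $M$ is antisymmetric, $(\varphi,Q)=\kappa$. Pairing $MQ$ with $\varphi$, $M\Pi_1$ with $\Pi_2$, and $M\Pi_a$ with $\varphi_3$ leads to
\begin{align}
&\kappa\,(x-3\kappa)=0\;,\qquad(2\kappa-\delta)\,y_1y_2=0\;,\label{eq:Key1}\\
&(x-\kappa)\,x_1+\tfrac43\Delta_1=2y_1y_2=(x-\kappa+\delta)\,x_2+\tfrac43\Delta_2\;.\label{eq:Key2}
\end{align}
If $y_1y_2=0$, the sum of the two equations (\ref{eq:Key2}) is $x(x-\kappa)+\delta x_2+\frac83=0$. This is impossible, because $x(x-\kappa)\ge0$ by (\ref{eq:Key1}). Thus $y_1y_2\neq0$ and $\delta=2\kappa$. If $\kappa\neq0$, then $r=1$, $x_2=\kappa$ and $x_1=2\kappa$, and (\ref{eq:Key2}) reads $4\kappa^2+\frac83=4\kappa^2$. Therefore
\begin{equation}
\kappa=\delta=0\;,\qquad x=4h>0\;,\qquad y_1y_2\neq0\;.
\end{equation}

The special values of $r$ can now be dealt with. For $r=1$, appendix \ref{app:rho0} shows that $Q\propto(c+\sigma e_{12})\chi_1$. Then $\kappa=(\varphi,Q)$ is a non-zero multiple of $y_1$ by (\ref{eq:Phi}), which is a contradiction. So $r\neq1$. For $r=\frac13$, take $i=1,2$ and $a,b=3,4$. The constraint $Y(e_b,e^i,e^a)=Y(e^i,e_b,e^a)=0$ reads $y_1\,e_be_i\,q^a=0$, so $q^a=0$ here too.

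By (\ref{eq:MPi}), the independent forms $e_{12}$, $\chi_2$ are eigenvectors of $M_{12}$, and $e_{34}$, $\chi_1$ are eigenvectors of $M_{34}$. Since $Q$ has eigenvalue $x\neq0$, (\ref{eq:Qnull}) implies $Q\propto\chi_1\chi_2$, and then $Me_{1234}=-x\,e_{1234}$. Write
\begin{equation}
\chi_1\chi_2=y_1y_2\,e^\beta\;,\qquad Q=y_0\,e^\beta\;,\qquad\beta=\frac{\im\chi_2}{y_2}\,e_{12}+\frac{\im\chi_1}{y_1}\,e_{34}\;.
\end{equation}
Pairing (\ref{eq:M1}) with $e_{1234}$ gives $y_0=xc$ and $3x\sigma=2c$. One may take $\sigma>0$, because the element of USp$(8)$ that acts as $-1$ on $S$ shifts $\psi$ by $\pi$. The difference of the equations (\ref{eq:Key2}) gives $x_{1,2}=\frac x2\mp\frac{4r}{3x}$, whence $y_{1,2}=\sigma(1+\frac34x^2\mp r)$. Their sum then becomes
\begin{equation}
2\Big[\big(1+\tfrac34x^2\big)^2-r^2\Big]=\big(\tfrac12x^2+\tfrac43\big)\big(1+\tfrac94x^2\big)\;,\qquad\textrm{that is,}\qquad x^2=\tfrac43(1-3r^2)\;.
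\end{equation}

Everything is now fixed in terms of $r$ and $w$. The embedding tensor is (\ref{eq:Rank1}) with
\begin{align}\label{eq:Sol1}
&\theta(e_m)=0\;,\qquad\theta(e^m)=e^\beta\,y^{mn}e_n\;,\qquad y^{mn}=\mathrm{diag}(y_1,y_1,y_2,y_2,y_0)\;,\nonumber\\
&N=e^\beta\big(-2h\,\bm1+w\,(T_1-T_2)\big)e^{-\beta}=-2h\,\bm1+4h\,\beta+w\,(T_1-T_2)\;,
\end{align}
where $\bm1\in\mathfrak{gl}(5,\RR)$ acts on $n$-forms as $n-\frac52$, and
\begin{align}\label{eq:Sol2}
&h^2=\tfrac1{12}(1-3r^2)\;,\qquad\sigma=(4-9r^2)^{-1/2}\;,\qquad c=6h\sigma\;,\nonumber\\
&y_1=\sigma(1+r)(2-3r)\;,\qquad y_2=\sigma(1-r)(2+3r)\;,\qquad y_0=2\sigma(1-3r^2)\;,\\
&4h\,\beta=\big(2r-\tfrac23\big)e_{12}-\big(2r+\tfrac23\big)e_{34}\;.\nonumber
\end{align}
The condition $h>0$ gives the range of $r$ in (\ref{eq:Moduli}).

It remains to undo the averaging for $r=0$. By (\ref{eq:M1}), (\ref{eq:M2}), the part of $M$ that was dropped annihilates $\varphi$ and $\varphi_\alpha$. It also preserves $\cI$, by (\ref{eq:Ntheta}), and so it lies in $\mathfrak{su}(2)_F$. At $r=0$, all of (\ref{eq:Sol1}) except the $w$ term is $\mathrm{SU}(2)_F$-invariant. The dropped part can thus be absorbed into $w$ by a rotation.

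Conversely, (\ref{eq:Sol1}), (\ref{eq:Sol2}) solve all of (\ref{eq:S}). Equation (\ref{eq:Sa}) holds by (\ref{eq:p}). Equation (\ref{eq:Se}) holds because $N$ is orthogonal to $j_3$ and is R-neutral, while $j_{1,2}$ are charged. With $N=(5-2n)h+4h\beta+w(T_1-T_2)$ on $n$-forms, (\ref{eq:Sb}), (\ref{eq:Sc}) and (\ref{eq:Sd2}) reduce to
\begin{equation}
y_0=4hc\;,\quad y_0\,\beta_{12}\beta_{34}=y_0-\tfrac43\sigma\;,\quad4h(\beta_{12}+\beta_{34})=-\tfrac43\;,\quad 2y_{1,2}=y_0+2\sigma(1\mp r)\;,
\end{equation}
along with $c=6h\sigma$. All of these follow from (\ref{eq:Sol2}). The quadratic constraint is verified next.

\section{Supersymmetric AdS vacua of $\TCSO$}\label{sec:Vacua}

No gauge group has been assumed so far. I will now show that all the solutions belong to one and the same theory, and then tell them apart by their gravitino masses.

\subsection{Identification of the gauging}

The transformation $e^{-\beta}\in\mathrm{SO}(5,5)$ removes $\beta$ from (\ref{eq:Sol1}). The matrix $y^{mn}$ is positive definite throughout (\ref{eq:Moduli}), so GL$(5,\RR)$ takes it to $\delta^{mn}$. By (\ref{eq:ThetaComp}), $\Theta_s$ then vanishes on one-forms and five-forms, and maps the three-forms onto $\mathfrak{so}(5)$. The $w$ term can therefore be removed by (\ref{eq:Shift}). The result is
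\begin{equation}\label{eq:Canonical}
\theta(e_m)=0\;,\qquad\theta(e^m)=e_m\;,\qquad N=-2h\,\bm1\;.
\end{equation}
Finally, $h$ can be given any positive value using the $\RR$ generator in (\ref{eq:Split}), with the scaling of $\theta$ compensated by $\bm1$. All the solutions thus lie on a single $\Esix$ orbit.

The gauge generators of (\ref{eq:Canonical}) are $X_t$, $\mathfrak{so}(5)$, $G(e_m)$ and $G(e_{12345})$. Each leaves (\ref{eq:Canonical}) invariant, by (\ref{eq:Shift}) and (\ref{eq:Ntheta}), so the quadratic constraint (\ref{eq:QC}) holds. Under $X_t$, the last two sets have weights $4h$ and $-4h$. The gauge group is hence $(B_2\times\mathrm{SO}(5))\ltimes\RR^5$, with $B_2$ the two-dimensional non-abelian group. It lies in $\RR^+\times\mathrm{SL}(2,\RR)\times\mathrm{SL}(6,\RR)$, where $G(e_{12345})$ is a root vector of SL$(2,\RR)$ and the $G(e_m)$ are root vectors of SL$(6,\RR)$. This is the $\TCSO$ gauging of \cite{Varela}, which proves (i).

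\subsection{Gravitino masses and residual supersymmetry}

If $L$ is the AdS radius, the gravitino masses $m$ are given by the eigenvalues $\frac{2i}3Lm$ of $\cA$ on $\CC^8$. By (\ref{eq:Torsion}), (\ref{eq:Shifts}), the Hermitian part of $\cA$ is $\frac34$ times the metric dual of $\vartheta$, namely, $2ht$.

The anti-Hermitian part follows from covariance. For any unit spinor, Killing or not, the $\overline{\bm{351}}+\bm{27}$ contains a single $(\bm3,\bm1)$ of the associated $\mathrm{SU}(2)\times\mathrm{USp}(6)$. So $\cA$ and $X_K$ have the same component along that SU$(2)$, as they do for the connection below (\ref{eq:ESE2}). For spinors with $t=\pm1$ one has $K\in\pm t+U$. The diagonal blocks are thus $tN_c$, where $N_c$ is the compact part of $N$. The off-diagonal block must be proportional to the only $(\bm4,\bm4)$ of $\mathrm{USp}(4)\times\mathrm{USp}(4)$ in the $\bm{144}$, which is $\Psi=\sum_m\iota_m\theta(e^m)$. On the solution,
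\begin{align}
&\cA=2ht-\tfrac13\,j_3+(r+wt)(T_1-T_2)+\tfrac12\big(\bar G(\Psi)^{\rm T}-\bar G(\Psi)\big)\;,\label{eq:A}\\
&\Psi=4h\,\varphi-\tfrac83\,\varphi_3+\frac4{3\sigma}(1+e_{1234})+\frac{2r}{3h\sigma}(e_{12}-e_{34})\;,\label{eq:Psi}
\end{align}
with all terms in (\ref{eq:A}) acting on $\HH^4$. To fix the coefficient $\frac12$, note that $\bar G^{\rm T}-\bar G$ equals $j_3-2J_3$ when evaluated on $\varphi_3$, and sends $\epsilon$ to $-t\epsilon$ when evaluated on $\varphi$. The components of $\cA\epsilon=J_3\epsilon$ along $\epsilon$ and along $t\epsilon$ then each require that value.

On the span of $\epsilon$ and $t\epsilon$, (\ref{eq:A}) is triangular and gives $Lm=\pm\frac32,\pm\frac52$. On the complement, only the last two terms of (\ref{eq:Psi}) contribute. There, on the eigenspace $T_1-T_2=i$,
\begin{equation}
\cA=ir+\begin{pmatrix}2h+iw&a\\-\bar a&-2h-iw\end{pmatrix},\qquad
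|a|^2=\frac1{9\sigma^2}\Big(4+\frac{r^2}{h^2}\Big)=\frac49\,\frac{4-9r^2}{1-3r^2}\;.
\end{equation}
The remaining four masses are therefore $m_\pm$ and $-\overline{m}_\pm$, with
\begin{equation}\label{eq:Masses}
Lm_\pm=\frac{3r}2\pm\sqrt{\frac{4-9r^2}{1-3r^2}-\frac14\Big(\sqrt{3-9r^2}+3iw\Big)^2}\;.
\end{equation}

These are real if and only if $w=0$, in which case the radicand is at least $\frac{13}4$. An additional Killing spinor thus requires $w=0$ and $Lm_-=-\frac32$. The latter reduces to $(3r-1)^2(3r+2)=0$. So $\cN=2$ everywhere except possibly at $(\frac13,0)$, where $\cN\le4$. At that point $y_0=y_1$ and $\beta_{12}=0$, so the SO$(3)$ that rotates the indices $1,2,5$ preserves $X$. As it moves $K$, there is a second Killing spinor and $\cN=4$. This proves (iii).

At an $\cN=2$ vacuum, $R$ is determined by the vacuum itself, and so is $r$. For $r>0$, the masses $m_\pm$ belong to the eigenspace $R=ir$ and determine $w$. For $r=0$ they determine $|w|$, and $\mathrm{SU}(2)_F$ reverses the sign of $w$. There are thus no identifications beyond that in (\ref{eq:Moduli}), which proves (ii).

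The vacua of \cite{Varela} have real gravitino masses and must lie at $w=0$. Setting
\begin{equation}
|z|=\frac{2r}{1-3r^2}\;,\qquad\textrm{so that}\qquad\sqrt{1+3z^2}=\frac{1+3r^2}{1-3r^2}\;,
\end{equation}
equation (\ref{eq:Masses}) at $w=0$ becomes
\begin{equation}
|Lm_\mp|=\frac{\pm1\mp\sqrt{1+3z^2}+\sqrt{2+14z^2+2(z^2-1)\sqrt{1+3z^2}}}{2|z|}\;.
\end{equation}
This equals $\Delta_\pm-1$, where $\Delta_\pm$ are the dimensions of the long gravitino multiplets found in \cite{Varela} at BBBW parameter $z$. The range of $r$ covers all $|z|\ge0$, which proves (iv). Since that spectrum was obtained by other means and has not been used above, the agreement also checks the derivation. Table \ref{tab:Vacua} summarises the outcome.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|l}
\hline\hline
\textbf{Vacuum}&$(r,w)$&$\cN$&$Lm_+,\ Lm_-$\\
\hline
MN1&$(0,0)$&2&$\frac{\sqrt{13}}2,\ -\frac{\sqrt{13}}2$\\
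MN2&$(\frac13,0)$&4&$\frac52,\ -\frac32$\\
BBBW&$(r,0)$, $r\neq0,\frac13$&2&real\\
New&$w\neq0$&2&not real\\
\hline\hline
\end{tabular}
\caption{\footnotesize All supersymmetric AdS vacua of $D=5$ $\cN=8$ supergravity with $\vartheta_M\neq0$. The gauging is $\TCSO$ in every case.}
\label{tab:Vacua}
\end{table}

\section{Discussion}

A supersymmetric AdS vacuum singles out $\TCSO$ among all trombone gaugings of $D=5$ $\cN=8$ supergravity. This settles the supersymmetric AdS part of the problem, raised in \cite{Varela}, of charting the vacua of the TCSO theories, and does so for all other trombone gaugings as well. No higher-dimensional input has been used. Consequently, any maximally supersymmetric truncation with $\vartheta_M\neq0$ about a supersymmetric AdS$_5$ solution in ten or eleven dimensions, even a local one, must produce this very theory.

By (\ref{eq:Shift}), the new modulus $w$ is a Wilson line for the flavour symmetry along the Scherk--Schwarz direction. In this respect it resembles the flat deformations of AdS$_4$ S-folds \cite{GS}. I expect these vacua to uplift through \cite{BKV2} to the local BBBW geometries with an additional flat connection on the hyperbolic plane, but I have not worked out the uplift. Their complex masses mean that the five-dimensional spectrum cannot be that of a unitary field theory as it stands. Unphysical modes are already known to occur in the spectra of trombone vacua \cite{PV,BKV3}, where they are attributed to the local character of the truncation.

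Non-supersymmetric and Minkowski vacua have not been addressed. The reduction to the two forms (\ref{eq:Rank1}) and (\ref{eq:Rank2}) does not rely on the existence of Killing spinors, and should be a useful starting point for those problems too.

\appendix
\addtocontents{toc}{\setcounter{tocdepth}{1}}

\section{Conventions and useful relations}\label{app:Conv}

This appendix specifies the SO$(5,5)$ basis and expresses the Killing spinor data in it.

\subsection{The $\mathrm{SO}(5,5)$ basis}

The null basis has $\eta(e_m,e^n)=\frac12\delta_m^n$. The subspaces $U_\pm$ are spanned by $e_m\pm e^m$, and $u\mapsto\bar u$ exchanges $e_m$ and $e^m$. On forms, $\gamma(e_m)$ is the wedge product with $e_m$ and $\gamma(e^m)=\iota_m$ is the contraction, so that $\gamma(u)^2=\eta(u,u)$. The generator $u_1\wedge u_2$ acts on $U$ as $u\mapsto\eta(u_2,u)u_1-\eta(u_1,u)u_2$, and on forms as $\frac14[\gamma(u_1),\gamma(u_2)]$. The rotation $T_1$ sends $e_2\mapsto e_1\mapsto-e_2$, and $T_2$ sends $e_4\mapsto e_3\mapsto-e_4$, with the same action on the $e^m$. On forms, $T_1^+-T_1^-=e_{12}-e_{12}^{\rm T}$, and similarly for $T_2$.

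The pairing of $\lambda\in S^*$ and $s\in S$ is defined by
\begin{equation}
(\lambda,s)\,e_{12345}=-\tfrac12\,\big[\lambda^{\rm rev}s\big]_5\;,
\end{equation}
where rev reverses the order of the factors. For even forms in $e_1,\ldots,e_4$, I write $(\lambda,\lambda')\equiv(\lambda,e_5\lambda')$. This is the Spin$(4,4)$-invariant metric, and the four forms (\ref{eq:phis}) are orthonormal in it. The invariants on $V$ are
\begin{equation}
C(v)=v_0\,\eta(u,u)-(\gamma(u)s,s)\;,\qquad\langle v,v\rangle=\tfrac12v_0^2+\tfrac12\|s\|^2+\eta(u,\bar u)\;,
\end{equation}
with $\|\cdot\|$ the standard norm on forms. In terms of quaternionic matrices, $U_\pm$ are the traceless diagonal $2\times2$ blocks and $S$ is the off-diagonal block. The following traces are used in the main text, for $N,N'\in\mathfrak{so}(5,5)$:
\begin{align}\label{eq:Traces}
&\tr_V(NN')=3\tr_U(NN')\;,\qquad\tr_V\big(G(s)\bar G(\lambda)\big)=12\,(\lambda,s)\;,\nonumber\\
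&\tr_U(N\,u_1\wedge u_2)=-2\,\eta(u_1,Nu_2)\;.
\end{align}

The components of $\partial C(v)$ are $\eta(u,u)$, $-2\gamma(u)s$ and $\hat u\equiv2v_0u-s\cdot s$. The Fierz identity $\gamma(s\cdot s)s=0$ and the trace condition in (\ref{eq:theta}) give $\Theta_ss=\frac12\theta(s\cdot s)$. For (\ref{eq:Rank1}) and (\ref{eq:Rank2}), respectively, one then finds
\begin{align}
X_vv&=\Big(0,\ -\tfrac12\theta(\hat u),\ \tfrac12(N+2h)\hat u-\textstyle\sum_A(\gamma(u)s,s^A)\,n_A\Big)\;,\label{eq:Lin1}\\
X_vv&=\Big(\tfrac12\eta(3\vartheta-2\zeta,\hat u)+2(\gamma(u)s,F),\ d\,\gamma(u)s+\eta(u,u)F,\ \eta(u,u)\,\zeta\Big)\;.\label{eq:Lin2}
\end{align}
Both are linear in $\partial C(v)$, as the linear constraint demands.

\subsection{The Killing spinor}\label{app:Spinor}

If $\langle K,t\rangle=0$, then $\epsilon=(\epsilon_++\epsilon_-)/\sqrt2$ with unit vectors $\epsilon_\pm$ such that $t\epsilon_\pm=\pm\epsilon_\pm$. The group $\mathrm{USp}(4)\times\mathrm{USp}(4)$ is transitive on such spinors. The component of $K$ in $S$ is $k=2(\epsilon_+\epsilon_-^\dagger+\epsilon_-\epsilon_+^\dagger)$. Define $j_\alpha^\pm=\epsilon_\pm\mathsf q_\alpha\epsilon_\pm^\dagger$, $j_\alpha=j_\alpha^++j_\alpha^-$ and $k_\alpha=\pm[j_\alpha^\pm,k]$. The block-diagonal part of $J_\alpha$ is $\frac12j_\alpha$, and $[J_\alpha,t]=-\frac12k_\alpha$. Since $G(s)t=s$, this shows that $J_\alpha=\frac12(j_\alpha-G(k_\alpha)+G(k_\alpha)^{\rm T})$.

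The vector $K=e_5\varphi-e^5$ is orthogonal to $t$ and obeys $C(K)=1$, $\partial C(K)=2\langle K,\cdot\rangle$. As a matrix it thus satisfies $K^2=2K+3$, so it has the form $4\epsilon\epsilon^\dagger-1$ and can be taken as the representative. The $j_\alpha^\pm$ are then the self-dual rotations of $W\cap U_\pm$. Together they generate the rotations of the four forms (\ref{eq:phis}). Choosing $j_3=T_1+T_2$ gives $\varphi_\alpha=\pm j_\alpha^\pm\varphi$ and $G(k_\alpha)^{\rm T}=\bar G(\varphi_\alpha)$, whence (\ref{eq:KJ}). The subalgebra of $\mathfrak{usp}(6)$ that fixes $t$ consists of the anti-self-dual rotations of $W\cap U_\pm$, whence (\ref{eq:Rpm}). Finally, for $u\in W\cap U_\pm$, the form $\gamma(u)\varphi$ is annihilated by $j_\alpha^\pm$. This yields the identity
\begin{equation}\label{eq:jId}
\gamma(j_\alpha u)\,\varphi=-\gamma(\bar u)\,\varphi_\alpha\;,\qquad u\in W\;.
\end{equation}

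\section{The case $r=1$}\label{app:r1}

For $r=1$ one has $R=2T_1$, and section \ref{sec:R1} only shows that $e_1,e_2,e_5\in\cI$. I will prove here that (\ref{eq:Even}) can nevertheless be reached.

Let $U_0=U_1^\perp$, and let $\Sigma$ be the space of forms in $e_3,e_4,e_5$. For even $\lambda$ and odd $s$ in $\Sigma$, let $\{\lambda,s\}$ be the coefficient of $e_{345}$ in $\lambda^{\rm rev}s$. Complex coefficients stand for elements of $\Lambda_{12}$, and $a\times b\equiv\im(\bar ab)$. The pairing is then $(a\lambda,bs)=-\frac12(a\times b)\{\lambda,s\}$.

Invariance under $R$ gives $\theta(U_0)\subset\CC\otimes\Sigma$ and
\begin{equation}
\theta(e^1)=e_1\chi-e_2\chi'\;,\qquad\theta(e^2)=e_2\chi+e_1\chi'\;,
\end{equation}
for real even forms $\chi,\chi'\in\Sigma$. On $U_1$, (\ref{eq:Sa}) says that $\chi'$ has no part in $\Lambda_{34}$ and that $(e_{12}\chi,k)=1$. Equation (\ref{eq:Sc}) with $\alpha=1,2$ gives $\chi_{54}=\chi'_{53}$ and $\chi_{53}=-\chi'_{54}$. After using the rotations $T_2^\pm$,
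\begin{equation}\label{eq:B1}
\chi=y+\rho\,e_{54}\;,\qquad\chi'=\rho\,e_{53}\;,\qquad y\,e^{i\psi}=x_1+2i\;,
\end{equation}
with $y>0$ and $\rho$, $x_1$ real. For $u\in U_0$ and $i,j=1,2$, the constraints $Y(e_j,u,e^i)=0$ and $Y(e^1,u,e^i)=Y(u,e^1,e^i)$ are the real and imaginary parts of
\begin{equation}\label{eq:B2}
\{\chi',\theta(u)\}=0\;,\qquad\{\chi,\theta(u)\}=-2i\,\{\chi',\gamma(u)\chi\}\;.
\end{equation}
The trace condition in (\ref{eq:theta}) is $\sum_m[e_m\theta(e^m)+\iota_m\theta(e_m)]=0$.

\subsection{The branch $\rho=0$}\label{app:rho0}

By (\ref{eq:B2}), $\theta(u)=p_3(u)e_3+p_4(u)e_4+q(u)e_5$ on $U_0$, with complex coefficients. Let $a=3,4$. Equation (\ref{eq:Sc}) shows that $e^{-i\psi}q(u)$ is real for $u\in U_2$ and is not real for $u=e^5$. The trace condition gives $p_a(e^5)=q(e^a)$. On the other hand, $Y(e_a,e^5,e^5)=Y(e^5,e_a,e^5)=0$ gives $p_a(e^5)\times q(e^5)=0$. Hence $p_a(e^5)=0$. The $(e^5,u)$ component of (\ref{eq:Sa}) is then $\re e^{-i\psi}q(u)=0$, so $q$ vanishes on $U_2$.

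Next, $Y(e_a,e^5,u)=Y(e^5,e_a,u)=0$ shows that $p_a(u)$ is a real multiple of $q(e^5)$ for all $u\in U_2$. Now give up the form (\ref{eq:B1}) of $\chi\in\Lambda_{34}$, and use $T_2^+-T_2^-$ instead to make $e^{i\psi}$ parallel to $q(e^5)$. Then $\theta(u)=\gamma(Bu)\varphi$ on $U_2$, where $B$ takes values in $\spn(e_3,e_4)$. By (\ref{eq:Sa}), $\eta(u',Bu)$ is symmetric, and so $\theta(e_3)=\theta(e_4)=0$.

Finally, the components of $N$ of type $u\wedge e^5$, $u\in W$, vanish by the terms of (\ref{eq:Sb}) without $e_5$. Those of type $u\wedge e_5$ vanish by the terms of (\ref{eq:Sd2}) with $e_5$. This establishes (\ref{eq:Even}) with $q^i=0$, $\chi_1=\chi$ and $Q\propto(c+\sigma e_{12})\chi_1$, as used in the main text.

\subsection{The branch $\rho\neq0$}

This branch has no solutions. Set $\tau=\rho/y$ and $g=\exp(\tau e_{54})$, and let $\tilde\theta=g^{-1}\theta g$, $\tilde N=g^{-1}Ng$. The transformation $g$ fixes $k$, $e_5$ and $R$, sends $e^4\mapsto e^4+\tau e_5$ and $e^5\mapsto e^5-\tau e_4$, and turns (\ref{eq:B1}) into $\tilde\chi=y$, $\tilde\chi'=\rho e_{53}$. Equations (\ref{eq:Y}), (\ref{eq:Ntheta}), (\ref{eq:Sa}) and (\ref{eq:B2}) keep their form. For $s=s_3e_3+s_5e_5+s_0e_{345}$, define
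\begin{equation}
\Phi(s)\equiv(\varphi,gs)+i(\varphi_3,gs)=\tfrac12e^{-i\psi}(s_5-i\tau s_3+is_0)\;.
\end{equation}
Then (\ref{eq:Sc}) reads $\im\Phi(\tilde\theta(u))=-\frac43\eta(e_5,u)$.

\paragraph{The form of $\tilde\theta$.} Let $\cE=\spn(e_3,e_5)$ and $a,b\in\{3,5\}$. By (\ref{eq:B2}), $\tilde\theta(u)$ equals $4i\rho\,\eta(e^4,u)\,e_{345}$ modulo $\CC\otimes\cE$. Hence $e^4\in\tilde\cI$ and $\tilde\theta(e^4)=0$. The zero-form part of the trace condition gives $\tilde\theta(e_3)=b_0e_5$. The real and imaginary parts of $e^{-i\psi}b_0$ vanish by (\ref{eq:Sa}) and (\ref{eq:Sc}). What is left is
\begin{equation}
\tilde\theta(e^a)=\bm Z^{ab}e_b\;,\qquad\tilde\theta(e_4)=\bm\pi+2i\rho\,e_{345}\;,\qquad\bm\pi\in\CC\otimes\cE\;,
\end{equation}
with $\bm Z^{ab}$ symmetric by the trace condition. The $(e^a,e_4)$ components of (\ref{eq:Sa}), and (\ref{eq:Sc}) at $u=e_4,e^3$, are
\begin{align}
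&\re e^{-i\psi}(\bm\pi_3+i\bm Z^{33})=0\;,&&\re e^{-i\psi}(\bm\pi_5-2\rho+i\bm Z^{35})=0\;,\nonumber\\
&\im e^{-i\psi}(\bm\pi_5-2\rho-i\tau\bm\pi_3)=0\;,&&\im e^{-i\psi}(\bm Z^{35}-i\tau\bm Z^{33})=0\;.
\end{align}
Together they imply
\begin{equation}\label{eq:pi5}
\bm\pi_5=2\rho+\tau\bm Z^{33}\;.
\end{equation}
Regard $\bm Z=Z+iZ'$ as a traceless endomorphism of $\cE$ through $\bm Z\xi=\tilde\theta(\xi_3e^5-\xi_5e^3)$, and let $\pi=\re\bm\pi$. The constraints $Y(e_4,e^a,e^b)=Y(e^a,e^b,e_4)$ and $Y(e_4,e^a,e_4)=Y(e^a,e_4,e_4)$ give
\begin{equation}\label{eq:B3}
[Z',Z]=2\rho\,Z\;,\qquad\textrm{and}\qquad Z'\pi=4\rho\,\pi\quad\textrm{if }Z=0\;.
\end{equation}
Equation (\ref{eq:Sc}) also gives, for all $\xi\in\cE$,
\begin{equation}\label{eq:B4}
\im\Phi(\bm Z\xi)=-\tfrac23\,\xi_3\;.
\end{equation}

\paragraph{The form of $\tilde N$.} Split $\tilde N=N_1+N_0$ according to $U=U_1\oplus U_0$. The first term commutes with $T_1$ and preserves $\spn(e_1,e_2)$, where it acts as a real number $n$ plus a rotation. On $\Lambda_{12}$ it is traceless, with $N_1i=n\,i$. By (\ref{eq:Ntheta}), $N_0$ has eigenvalue $h-n$ on both $1$ and $e_{53}$. It therefore acts on the forms in $\cE$ as $h-n+N_\cE$, with $N_\cE$ traceless, and as $n-h$ on the odd forms modulo $\cE$. On $U_0$, it has eigenvalue $2(h-n)$ on $e^4$ and acts as $N_\cE$ on $\cE$ modulo $e^4$. Equation (\ref{eq:Ntheta}) at $u=e^a,e_4$ then implies
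\begin{equation}\label{eq:B5}
[N_\cE,Z]=2n\,Z\;,\qquad\textrm{and}\qquad[N_\cE,Z']=0\;,\quad N_\cE\,\pi=(4n-2h)\,\pi\quad\textrm{if }Z=0\;.
\end{equation}

Three more relations are needed. First, take $s=e_{153}$ and $\alpha=2$ in (\ref{eq:Sd}). From (\ref{eq:ThetaComp}), $\tilde\Theta_s=2y\,e_2\wedge e^4$. Also, $\eta(e_2,j_2e^4)=-\frac c2$ by (\ref{eq:jId}), and $(\varphi_2,s)=-\frac12$. The equation is thus $\frac12x_1=\frac12(n+2h)$. Second, (\ref{eq:Sb}) reads $(\tilde N+h)k=\tilde\theta(e^5+\tau e_4)$, with $k=e^{i\psi}e_5-ie^{i\psi}e_{345}$, and can be reduced modulo $\CC\otimes\cE$. These two relations are
\begin{equation}\label{eq:B6}
n=x_1-2h\;,\qquad(N_1+n)(ie^{i\psi})=-2i\tau^2y\;.
\end{equation}
Third, take $s=g\,b\,\xi$ with $b\in\CC$, $\xi\in\cE$, and $\alpha=3$ in (\ref{eq:Sd}). By (\ref{eq:ThetaComp}), $\tilde\Theta_{b\xi}$ is a combination of $e_3\wedge e^4$ and $e_5\wedge e^4$. Only the former contributes to the trace, and
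\begin{equation}\label{eq:B7}
\im\Phi\big((N_1+N_\cE-x_1)\,b\,\xi\big)-\tfrac43\re\Phi(b\,\xi)=\tfrac12\big((\bm Z\xi)_3-2i\rho\,\xi_3\big)\times b\;.
\end{equation}
It is convenient to write $2y\,\Phi(i\xi)=\ell'(\xi)+i\ell(\xi)$, where
\begin{equation}
\ell(\xi)=x_1\xi_5-2\tau\xi_3\;,\qquad\ell'(\xi)=2\xi_5+\tau x_1\xi_3
\end{equation}
are independent real linear forms on $\cE$.

\paragraph{The subcase $Z\neq0$.} By (\ref{eq:B3}), $Z$ is nilpotent. Let $\xi$ span its image. Then $\bm Z\xi=i\rho\,\xi$ by (\ref{eq:B3}) and $N_\cE\xi=n\xi$ by (\ref{eq:B5}). Equation (\ref{eq:B4}), and (\ref{eq:B7}) with $b=ie^{i\psi}$ and $b=i$, become
\begin{equation}
\tau\,\ell(\xi)=-\tfrac43\,\xi_3\;,\qquad(1+2\tau^2)\,\ell(\xi)=-\tfrac43\,\tau\xi_3\;,\qquad(2n-x_1)\,\ell(\xi)=\tfrac43\,\ell'(\xi)\;.
\end{equation}
The first two give $(1+\tau^2)\ell(\xi)=0$, and the third then gives $\ell'(\xi)=0$. Thus $\xi=0$, a contradiction.

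\paragraph{The subcase $Z=0$.} Now $\pi\neq0$ by (\ref{eq:pi5}), so $Z'\neq0$ by (\ref{eq:B3}), and $N_\cE=\nu Z'$ for some real $\nu$ by (\ref{eq:B5}). Equation (\ref{eq:B4}) reads $\ell(Z'\xi)=-\frac43y\,\xi_3$. With $b=i$, (\ref{eq:B7}) then becomes
\begin{equation}
-\tfrac43\,\nu y\,\xi_3-2h\,\ell(\xi)=\tfrac43\,\ell'(\xi)\qquad\textrm{for all }\xi\in\cE\;.
\end{equation}
Hence $hx_1=-\frac43$ and $\nu y=\tau(3h-x_1)$. Comparing the eigenvalues of $\pi$ in (\ref{eq:B3}) and (\ref{eq:B5}) finally gives
\begin{equation}
4\tau^2(3h-x_1)=4x_1-10h\;.
\end{equation}
Since $h>0$ and $x_1<0$, the two sides have opposite signs. This completes the exclusion of $\rho\neq0$.

\end{document}
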